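\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumerate, amsmath, amssymb, amsthm, stmaryrd, xcolor, a4wide, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\SP}{\mathbb{SP}}
\newcommand{\SR}{\mathbb{SR}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\iv}[1]{\llbracket #1 \rrbracket}
\newcommand{\rt}{\mathrm{right}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\lf}{\mathrm{left}}
\newcommand{\bt}{\mathrm{bot}}
\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\textsl{\color{darkblue} #1}}

\title{Linear Loday formulas for rectangulotopes and other quotientopes}
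\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Cardinal and V.~Pilaud expressed the vertices of the strong rectangulotope by a formula with quadratically many terms, and asked for a linear one.
We give such a formula: each coordinate is a fixed cubic polynomial in~$n$ and eight subtree sizes.
We also obtain linear formulas for all $k$-clumped congruences of the weak order, of which weak and strong rectangulations are the cases $k=1,2$, and more generally for all of N.~Reading's Hopf families of congruences.
Our $k$-clumped quotientopes have integer coordinates of order~$n^{k+1}$, which we prove to be optimal.
Finally, we show that no such formula exists for arbitrary congruences, by exhibiting one for which the first coordinate takes exponentially many values on the vertices of every quotientope.
\end{abstract}

\maketitle

\tableofcontents

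\section{Introduction}

\subsection{Loday formulas}

In J.-L.~Loday's associahedron~\cite{Lod04}, the $i$th coordinate of the vertex of a binary tree is the number of leaves in the left subtree of the node~$i$ times the number of leaves in its right subtree.
This polytope is the first example of a \defn{quotientope}.
N.~Reading~\cite{Rea05} attached a fan to each lattice congruence of the weak order on~$\Sym_n$, and a quotientope is a polytope having this normal fan.
V.~Pilaud and F.~Santos~\cite{PS19} proved that quotientopes always exist, and A.~Padrol, V.~Pilaud and J.~Ritter~\cite{PPR23} built them as Minkowski sums of shard polytopes, with up to exponentially many summands.

Coordinates as simple as those of Loday are much rarer.
They are known for the associahedra of C.~Hohlweg and C.~Lange~\cite{HL07} and for permutreehedra~\cite{PP18}, and their absence in general is pointed out in the survey~\cite{PSZ23}.
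J.~Cardinal and V.~Pilaud~\cite{CP25} treated the two congruences whose classes are weak and strong rectangulations.
The \defn{weak rectangulotope} is a sum of two opposite associahedra~\cite{LR12}, and each of its coordinates is a difference of two Loday products.
They realize the \defn{strong rectangulotope} as
\begin{equation}
\label{eq:SR}
\SR(n) := \sum_{I,J} \big( \PP_{I,J} + (-\PP_{I,J}) \big),
\qquad
\PP_{I,J} := \operatorname{conv} \big( \{\bs{0}\} \cup \{\bs{e}_i - \bs{e}_j \mid i \in I,\ j \in J\} \big),
\end{equation}
where $I,J$ range over the nonempty intervals of~$[n]$ with $\min J = \max I + 1$.
Their main theorem writes each vertex of~$\SR(n)$ as a sum over all pairs~$i<j$, and they ask whether a simple linear formula exists~\cite[Sect.~1.6]{CP25}.

We call a formula \defn{linear} if it has a bounded number of terms per coordinate.
In this paper we answer their question, extend the answer from two families of congruences to infinitely many, and prove that it cannot be extended to all congruences.

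\subsection{Trees and neighbors in a rectangulation}

Our conventions are those of~\cite{ACFF25,CP25}.
A \defn{rectangulation}~$R$ is a tiling of a square by $n$ axis-parallel rectangles, no four of which share a corner.
Its \defn{segments} are the maximal straight unions of rectangle edges, other than the sides of the square.
The rectangles are identified with~$1, \dots, n$ through the NW--SE labeling, in which the rectangles on the left or upper side of a segment precede those on its other side.
A \defn{strong rectangulation} is a rectangulation considered up to the deformations that preserve the contacts between rectangles.

The rectangles are the nodes of two binary trees.
\begin{itemize}
\item The \defn{target tree}~$T$ is rooted at the top--right rectangle. The horizontal (resp.~vertical) child of~$i$ is the rectangle whose top--right corner is the top--left (resp.~bottom--right) corner of~$i$, if there is one.
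\item The \defn{source tree}~$S$ is rooted at the bottom--left rectangle. The vertical (resp.~horizontal) child of~$i$ is the rectangle whose bottom--left corner is the top--left (resp.~bottom--right) corner of~$i$, if there is one.
\end{itemize}
Both trees are labeled in inorder, the left child being the horizontal one in~$T$ and the vertical one in~$S$~\cite[Sect.~1.4]{CP25}.
Missing children count as leaves.
Let $h^T_i$ and~$v^T_i$ count the leaves of the horizontal and vertical subtrees of~$i$ in~$T$, and let $T_i$ be the set formed by $i$ and the nodes descending from it.
Define $h^S_i$, $v^S_i$ and~$S_i$ in the same way.

These trees do not determine the strong rectangulation.
The missing information is carried by four neighbors of each rectangle.
Among the rectangles adjacent to~$i$, let
\begin{itemize}
\item $\rt(i)$ be the lowest one on its right, and $\tp(i)$ the leftmost one above it,
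\item $\lf(i)$ be the highest one on its left, and $\bt(i)$ the rightmost one below it.
\end{itemize}
When such a neighbor~$j$ does not exist, we set $|S_j| = |T_j| = 0$.

\subsection{A linear formula for strong rectangulotopes}

Our first result describes the very polytope~\eqref{eq:SR} of~\cite{CP25}, with linearly many terms for each vertex and for each facet.

\begin{theorem}
\label{thm:strong}
The strong rectangulotope~$\SR(n)$ has the following vertices and facets.
\begin{enumerate}[(i)]
\item The vertex of a strong rectangulation~$R$ is $\sum_{i \in [n]} (y^T_i - y^S_i) \, \bs{e}_i$, where
\begin{align*}
y^T_i & := h^T_i v^T_i \Big( n - \frac{h^T_i + v^T_i}{2} \Big) - h^T_i \, |S_{\rt(i)}| - v^T_i \, |S_{\tp(i)}|, \\
y^S_i & := h^S_i v^S_i \Big( n - \frac{h^S_i + v^S_i}{2} \Big) - h^S_i \, |T_{\lf(i)}| - v^S_i \, |T_{\bt(i)}|.
\end{align*}
\item Within the hyperplane $\sum_i x_i = 0$, the facet of a subset $\varnothing \ne X \subsetneq [n]$ is given by
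\[
\sum_{i \in X} x_i \le \varphi(n) - \sum_{t=1}^{q} \varphi(m_t) + \sum_{t=1}^{q-1} m_t m_{t+1},
\qquad
\varphi(m) := \frac{m(m+1)(3n-m-2)}{6},
\]
where $m_1, \dots, m_q$ are the sizes, from left to right, of the maximal intervals contained in~$X$ or in~$[n] \ssm X$.
\end{enumerate}
\end{theorem}

In particular, a vertex is computed from the planar map of~$R$ in $O(n)$ arithmetic operations.

For example, split the square into two columns, with $1$ above~$2$ on the left and $3$ above~$4$ on the right.
Then $(h^T_1, v^T_1) = (1,2)$ and $y^S_1 = 2$.
If the left column is cut higher than the right one, then $\rt(1) = 3$ and $y^T_1 = 5 - |S_3| = 4$.
Otherwise, $\rt(1) = 4$ and $y^T_1 = 5 - |S_4| = 3$.
The two vertices are $(2,-9,9,-2)$ and $(1,-9,9,-1)$, as in the table of~\cite{CP25}.

\subsection{Linear formulas for clumped congruences and Hopf families}
\label{subsec:profiles}

A \defn{sign word} is a word on~$\{+,-\}$, and its \defn{runs} are its maximal constant factors.
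We identify signs with~$\pm 1$.
An \defn{arc} consists of two endpoints $a<b$ in~$[n]$ and a sign word indexed by~$a+1, \dots, b-1$.
Congruences are encoded by sets of arcs, as recalled in Section~\ref{sec:quotientopes}.
The \defn{$k$-clumped congruence}~\cite{Rea12} is given by the arcs whose word has at most $k$ runs.
Its classes are the weak rectangulations for~$k=1$ and the strong rectangulations for~$k=2$~\cite{LR12,Rea12,Rea15}.

For general~$k$, subtree sizes are replaced by the following statistics.
Fix $\sigma \in \Sym_n$, $i \in [n]$ and a sign~$\varepsilon$.
The \defn{profile} is the word $w_1 \cdots w_n$ with $w_i = \varepsilon$, with $w_j = +$ if $j$ appears before~$i$ in~$\sigma$, and with $w_j = -$ if $j$ appears after~$i$.
For $s,t \ge 1$, let
\begin{itemize}
\item $a^\varepsilon_s$ be the leftmost position of the $s$th run of $w_1 \cdots w_i$, counted from the right,
\item $b^\varepsilon_t$ be the rightmost position of the $t$th run of $w_i \cdots w_n$, counted from the left.
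\end{itemize}
We set $a^\varepsilon_s = 1$ and $b^\varepsilon_t = n$ when these runs do not exist, and $a^\varepsilon_0 = b^\varepsilon_0 = i$.
The dependence on $\sigma$ and~$i$ is left implicit.
For~$d \ge 0$, define
\begin{align*}
\ell^\varepsilon_d & := \binom{i}{d+1} + \sum_{s=1}^{d+1} (-1)^s \binom{a^\varepsilon_s}{d+2-s} + (-1)^d, \\
r^\varepsilon_d & := \binom{n+1-i}{d+1} + \sum_{t=1}^{d+1} (-1)^t \binom{n+1-b^\varepsilon_t}{d+2-t} + (-1)^d.
\end{align*}
The numbers $\ell^+_0 = i - a^+_1 + 1$ and $r^+_0 = b^+_1 - i + 1$ are the two factors of Loday's product.

\begin{theorem}
\label{thm:clumped}
For all $k \ge 1$, the $k$-clumped congruence has a quotientope in which the vertex of the class of~$\sigma$ has $i$th coordinate
\[
\sum_{d+e<k} \big( \ell^+_d \, r^+_e - \ell^-_d \, r^-_e \big).
\]
For fixed~$k$, these coordinates are integers of absolute value~$O(n^{k+1})$, and the first one takes $O(n^k)$ distinct values.
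\end{theorem}

The case $k=1$ is the weak rectangulotope of~\cite{CP25}, and the terms with $d+e=1$ give~$\SR(n)$.

The clumped congruences are examples of the $\mathcal{H}$-families of~\cite{Rea05}, that is, of translational and insertional families of congruences.
Each such family defines a Hopf subalgebra of the Malvenuto--Reutenauer algebra.
We use their description by arcs as our definition: a \defn{Hopf family} is given by a set~$\cL$ of sign words closed under deletion of letters, and its congruence on~$\Sym_n$ is given by the arcs whose word lies in~$\cL$.
Other examples are the congruences of the cube, of the associahedron, of $k$-twists~\cite{Pil18}, and the yin and yang congruences of~\cite{CP25}.
If $\cL$ contains all words, the permutahedron is a quotientope, with coordinates~$\sigma^{-1}_i$.
All remaining Hopf families have a linear formula too.

\begin{theorem}
\label{thm:Hopf}
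Let $\cL$ be a Hopf family that omits at least one word.
There are an integer~$k$ and two piecewise polynomial functions $\Phi^+, \Phi^-$ with finitely many pieces, all independent of~$n$, such that the congruence of~$\cL$ on~$\Sym_n$ has a quotientope in which the vertex of the class of~$\sigma$ has $i$th coordinate
\[
\Phi^+(n, i, a^+_1, \dots, a^+_k, b^+_1, \dots, b^+_k) - \Phi^-(n, i, a^-_1, \dots, a^-_k, b^-_1, \dots, b^-_k).
\]
\end{theorem}

The functions $\Phi^\pm$ are given explicitly in~\eqref{eq:Hopf}, as signed sums of products of two binomial coefficients.
Theorems~\ref{thm:strong}, \ref{thm:clumped} and~\ref{thm:Hopf} all come from one inclusion--exclusion formula over the runs of the profile, valid for every congruence (Theorem~\ref{thm:general}).

\subsection{Limits of Loday formulas}

Our last two results hold for all polytopes with the prescribed normal fan, whether or not they are sums of shard polytopes.
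We measure edges in the maximum norm and write $\mu$ for the length of a shortest edge, so that $\mu \ge 1$ when the vertices are integral.

\begin{theorem}
\label{thm:optimal}
Let $i \in [n]$ be such that $M := \lfloor (n-i)/(k+1) \rfloor \ge 1$.
On the vertices of any quotientope for the $k$-clumped congruence, the $i$th coordinate takes more than $\binom{M-1}{k}$ distinct values, and its extreme values differ by at least $i \binom{M-1}{k} \mu$.
\end{theorem}

Taking $i = \lfloor n/2 \rfloor$ and $i = 1$ shows that both orders of magnitude in Theorem~\ref{thm:clumped} are optimal.
In particular, every integer realization of the strong rectangulation fan has coordinates of cubic size.

The arcs of the strong rectangulation congruence are those whose word avoids ${+}{-}{+}$ and ${-}{+}{-}$ as subsequences.
Forbidding the same two words only as factors has a very different effect.

\begin{theorem}
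\label{thm:exponential}
For $n \ge 3$, consider the congruence given by the arcs whose word has no factor ${+}{-}{+}$ or ${-}{+}{-}$.
On the vertices of any of its quotientopes, the first coordinate takes at least $2^{\lfloor (n-3)/2 \rfloor}$ distinct values.
\end{theorem}

For this congruence, the first coordinate is therefore not a function of $o(n/\log n)$ integer statistics of polynomial size, whatever the statistics and the function.
Moreover, every integer realization has exponentially large coordinates.
This gives a precise form, and a proof, to the remark of~\cite{PSZ23} that general quotientopes lack a formula like Loday's.
Since the sum of the shard polytopes of any congruence has coordinates smaller than~$2^n$ in absolute value, the worst-case size of a smallest integer quotientope is~$2^{\Theta(n)}$.
We do not determine the base of this exponential, nor the optimal size for each individual Hopf family.

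\subsection{Plan of the paper}

Section~\ref{sec:quotientopes} collects the known results that we use.
Section~\ref{sec:general} proves the formula for arbitrary congruences.
We specialize it to clumped congruences and Hopf families in Section~\ref{sec:Hopf}, and read it on strong rectangulations in Section~\ref{sec:strong}.
Section~\ref{sec:lower} contains the lower bounds and relies only on Section~\ref{sec:quotientopes}.

\section{Quotientopes}
\label{sec:quotientopes}

\subsection{Arcs and congruences}

In the usual pictures, an arc passes above the points with sign~$+$ and below the points with sign~$-$.
A \defn{subarc} is obtained by moving the endpoints inwards and restricting the word.
N.~Reading~\cite{Rea15} showed that the lattice congruences~$\equiv$ of the weak order on~$\Sym_n$ are in bijection with the sets~$\cA_\equiv$ of arcs closed under subarcs.
We need the following property of this bijection.

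\begin{theorem}[\cite{Rea15}, see also~\cite{PS19,PPR23}]
\label{thm:walls}
Let $\sigma$ and~$\sigma'$ differ by the exchange of two values $i<j$ in adjacent positions.
Consider the arc from $i$ to~$j$ in which a point has sign~$+$ if it appears before these two values in~$\sigma$, and sign~$-$ otherwise.
Then $\sigma \not\equiv \sigma'$ if and only if this arc lies in~$\cA_\equiv$.
\end{theorem}

\subsection{Deformed permutahedra and quotientopes}

A polytope in~$\R^n$ is a \defn{deformed permutahedron}~\cite{Edm70,Pos09} if, for each $\sigma \in \Sym_n$, the chamber $\{x_{\sigma_1} \le \dots \le x_{\sigma_n}\}$ lies in the outer normal cone of a vertex~$\bs{p}(\sigma)$.
It is a \defn{quotientope} for~$\equiv$ if moreover $\bs{p}(\sigma) = \bs{p}(\sigma')$ exactly when $\sigma \equiv \sigma'$.

Its \defn{submodular function} sends $X \subseteq [n]$ to the maximum~$f(X)$ of $\sum_{i \in X} x_i$ on the polytope.
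The polytope is cut out by the equation $\sum_{i \in [n]} x_i = f([n])$ and the inequalities $\sum_{i \in X} x_i \le f(X)$.
The chamber of~$\sigma$ contains the characteristic vectors of all suffixes of~$\sigma$, which gives the greedy formula
\begin{equation}
\label{eq:greedy}
\bs{p}(\sigma)_i = f(X \cup \{i\}) - f(X), \qquad \text{where $X$ is the set of values after $i$ in $\sigma$.}
\end{equation}
Both $f$ and $\bs{p}(\sigma)$ are additive under Minkowski sums.
If $\cA_\equiv$ contains all arcs with a constant word, then every $\varnothing \ne X \subsetneq [n]$ defines a facet of any quotientope for~$\equiv$, by~\cite{APR21}; see~\cite[Sect.~2.3]{CP25}.

\subsection{Shard polytopes}

Let $\alpha$ be an arc from $a$ to~$b$.
Consider the vectors of $\{0, \pm 1\}^n$ whose nonzero entries read $1, -1, \dots, 1, -1$ (there may be none), where each~$1$ is at~$a$ or at a point of sign~$+$, and each~$-1$ is at~$b$ or at a point of sign~$-$.
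Their convex hull is the \defn{shard polytope}~$\SP(\alpha)$.

\begin{theorem}[\cite{PPR23}]
\label{thm:PPR}
Shard polytopes are deformed permutahedra.
For all positive coefficients~$c_\alpha$, the Minkowski sum $\sum_{\alpha \in \cA_\equiv} c_\alpha \, \SP(\alpha)$ is a quotientope for~$\equiv$.
\end{theorem}

\section{Arbitrary congruences}
\label{sec:general}

As in~\cite{CP25}, we add up the extremal vertices of suitably translated shard polytopes.
The vertices and support function of a single shard polytope were studied in~\cite{PPR23}, and Lemmas~\ref{lem:translate} and~\ref{lem:support} only put this material in the form that we need.
The new step is to work with one coordinate at a time, and to sum by inclusion--exclusion over the runs of the profile.
We write $\iv{P}$ for $1$ if $P$ is true and $0$ if not.

\subsection{Signed intervals and their polytopes}

A \defn{signed interval} is a sign word $u = u_a \cdots u_b$ indexed by a nonempty interval $[a,b] \subseteq [n]$, its \defn{domain}.
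If $a<b$, forgetting $u_a$ and~$u_b$ gives an arc~$\alpha(u)$ from $a$ to~$b$.
A set~$\cU$ of signed intervals \defn{presents} a congruence~$\equiv$ if the arcs obtained from~$\cU$ in this way are exactly those of~$\cA_\equiv$.
Every congruence is presented by some~$\cU$.

Consider a vector $\bs{x}$ that vanishes outside~$[a,b]$ and has $x_j \in \{0, u_j\}$ for $j \in [a,b]$.
Its \defn{padded word} consists of~$-u_a$, then the nonzero entries of~$\bs{x}$, then~$-u_b$.
We call $\bs{x}$ \defn{$u$-alternating} if the signs of this word alternate, and we let $\SP(u)$ be the convex hull of the $u$-alternating vectors.
We set $\SP(\cU) := \sum_{u \in \cU} \SP(u)$.

\begin{lemma}
\label{lem:translate}
The polytope $\SP(u)$ is a point if $a=b$, and a translate of $\SP(\alpha(u))$ if $a<b$.
Hence, if $\cU$ presents~$\equiv$, then $\SP(\cU)$ is a quotientope for~$\equiv$.
\end{lemma}

\begin{proof}
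If $a=b$, the only $u$-alternating vector is $u_a \bs{e}_a$.
Let $a<b$.
When $(u_a, u_b) = (+,-)$, the definitions of $\SP(u)$ and $\SP(\alpha(u))$ coincide.
In general, $\bs{x}$ is $u$-alternating if and only if the nonzero entries among $x_{a+1}, \dots, x_b$ followed by~$-u_b$ form an alternating word, and $x_a = (u_a - \eta)/2$, where $\eta$ is the first letter of that word.
Changing~$u_a$ therefore translates $\SP(u)$ by~$\pm\bs{e}_a$.
Likewise, changing~$u_b$ translates it by~$\pm\bs{e}_b$.
The last claim follows from Theorem~\ref{thm:PPR}.
\end{proof}

\subsection{Submodular functions of signed intervals}

Given $X \subseteq [n]$, call a position $j \in [a,b]$ \defn{marked} if either $u_j = +$ and $j \in X$, or $u_j = -$ and $j \notin X$.
The \defn{marked word} consists of~$-u_a$, then the letters of~$u$ at marked positions, then~$-u_b$.
Let $\delta_u(X)$ be its number of sign changes, and let $\kappa_u := \iv{u_a = -} + \iv{u_b = -}$.

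\begin{lemma}
\label{lem:support}
The submodular function of $\SP(u)$ is $f_u(X) = (\delta_u(X) - \kappa_u)/2$.
\end{lemma}

\begin{proof}
Let $\bs{x}$ be $u$-alternating, with $m$ entries equal to~$1$ and with $m'$ nonzero entries at unmarked positions.
Then $\sum_{j \in X} x_j = m - m'$.
Each sign change of the padded word involves exactly one letter~$+$, so there are $2m + \kappa_u$ of them.
We pass from the padded word to the marked word by deleting $m'$ inner letters and inserting some others.
A deletion destroys at most two sign changes, and an insertion does not decrease their number.
Thus $\delta_u(X) \ge 2(m - m') + \kappa_u$.

It remains to attain equality.
If $\delta_u(X) \ge 1$, pick one marked position in each run of the marked word other than the first and the last.
These positions support a $u$-alternating vector with $m' = 0$, whose padded word has $\delta_u(X)$ sign changes.
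If $\delta_u(X) = 0$, then $u_a = u_b$ and $a$ is unmarked.
In this case $u_a \bs{e}_a$ is $u$-alternating with $m' = 1$, and its padded word has two sign changes.
\end{proof}

\subsection{Loday coordinates of arbitrary quotientopes}

Fix $\sigma$, $i$ and~$\varepsilon$, and let $w$, $a_s = a^\varepsilon_s$ and $b_t = b^\varepsilon_t$ be as in Section~\ref{subsec:profiles}.
For a signed interval~$u$ with domain $[a,b] \ni i$ and for $s,t \ge 0$, consider the conditions
\begin{itemize}
\item[$(A_s)$] $a \le a_s$, strictly if $s \ge 1$, and $u$ coincides with $w$ on $[a_s, i]$,
\item[$(B_t)$] $b \ge b_t$, strictly if $t \ge 1$, and $u$ coincides with $w$ on $[i, b_t]$.
\end{itemize}
Let $N^\varepsilon_{s,t}$ be the number of $u \in \cU$ satisfying both.
It counts extensions in~$\cU$ of the factor $w_{a_s} \cdots w_{b_t}$.
If all words of~$\cU$ have at most $k$ runs, then $N^\varepsilon_{s,t} = 0$ for $s > k$, because either $a_s = 1$ or $w$ has $s$ runs on~$[a_s,i]$.
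The same holds for $t > k$.

\begin{theorem}
\label{thm:general}
For any set~$\cU$ of signed intervals,
\begin{enumerate}[(i)]
\item the vertices of $\SP(\cU)$ are given by $\bs{p}(\sigma)_i = \sum_{s,t \ge 0} (-1)^{s+t} \big( N^+_{s,t} - N^-_{s,t} \big)$,
\item the submodular function of $\SP(\cU)$ is $f(X) = \sum_{u \in \cU} (\delta_u(X) - \kappa_u)/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part~(ii) follows from Lemma~\ref{lem:support}.
For~(i), we may assume by additivity that $\cU = \{u\}$.
Both sides vanish if $i$ is not in the domain~$[a,b]$ of~$u$.
Otherwise, let $\varepsilon := u_i$, so that all numbers $N^{-\varepsilon}_{s,t}$ vanish, and let $X$ be the set of values after~$i$ in~$\sigma$.

For both $X$ and $X \cup \{i\}$, a position $j \ne i$ is marked if and only if $u_j \ne w_j$.
The position~$i$ is marked only for $X \cup \{i\}$ if $\varepsilon = +$, and only for~$X$ if $\varepsilon = -$.
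The two marked words thus differ by one letter~$\varepsilon$.
Inserting this letter creates two sign changes if both its neighbors are~$-\varepsilon$, and none otherwise.
By~\eqref{eq:greedy} and Lemma~\ref{lem:support},
\[
\bs{p}(\sigma)_i = \varepsilon \cdot \iv{\text{the left neighbor is } {-\varepsilon}} \cdot \iv{\text{the right neighbor is } {-\varepsilon}}.
\]

Let $j$ be the largest marked position smaller than~$i$, or $j := a$ if there is none.
In both cases, the left neighbor is~$-w_j$.
Suppose that $j$ lies in the $m$th run of $w_1 \cdots w_i$ from the right, so that $w_j = (-1)^{m-1} \varepsilon$.
Condition~$(A_0)$ holds.
For $1 \le s < m$ we have $a \le j < a_s$, so $(A_s)$ holds.
For $s \ge m$ we have $a_s \le j$, and $(A_s)$ fails because either $u_j \ne w_j$ or $a = j$.
Hence
\[
\iv{\text{the left neighbor is } {-\varepsilon}} = \iv{m \text{ is odd}} = \sum_{s=0}^{m-1} (-1)^s = \sum_{s \ge 0} (-1)^s \iv{A_s}.
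\]
By symmetry, the other bracket equals $\sum_{t \ge 0} (-1)^t \iv{B_t}$.
Multiplying these two sums gives~(i).
\end{proof}

\section{Clumped congruences and Hopf families}
\label{sec:Hopf}

We now evaluate the numbers $N^\varepsilon_{s,t}$ to obtain Theorems~\ref{thm:clumped} and~\ref{thm:Hopf}.

\subsection{Loday coordinates of clumped congruences}

Let $\cU_m$ be the set of signed intervals with exactly $m$ sign changes.

\begin{lemma}
\label{lem:graded}
The vertices of $\SP(\cU_m)$ are given by $\bs{p}(\sigma)_i = \sum_{d+e=m} (\ell^+_d \, r^+_e - \ell^-_d \, r^-_e)$.
\end{lemma}

\begin{proof}
A signed interval of~$\cU_m$ with $u_i = \varepsilon$ consists of a left half $u_a \cdots u_i$ with $d$ sign changes and an independent right half $u_i \cdots u_b$ with $e$ sign changes, where $d+e=m$.
Condition~$(A_s)$ concerns only the left half, and $(B_t)$ only the right half.
By Theorem~\ref{thm:general} and symmetry, it suffices to prove that $\ell^\varepsilon_d = \sum_{s \ge 0} (-1)^s \nu_s$, where $\nu_s$ counts the left halves with $d$ sign changes that satisfy~$(A_s)$.

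A left half is determined by the leftmost positions of its $d+1$ runs, so $\nu_0 = \binom{i}{d+1}$.
Let $s \ge 1$ and assume that $a_s > 1$.
Condition~$(A_s)$ prescribes the word on~$[a_s, i]$, where it has $s-1$ sign changes.
It remains to choose a word $u_a \cdots u_{a_s}$ with $a < a_s$, with a prescribed last letter and with $d+2-s$ runs.
Therefore
\[
\nu_s = \binom{a_s}{d+2-s} \text{ for } 1 \le s \le d,
\qquad
\nu_{d+1} = a_{d+1} - 1,
\qquad
\nu_s = 0 \text{ for } s > d+1.
\]
If $a_s = 1$, then $\nu_s = 0$ and these expressions remain valid.
The alternating sum is~$\ell^\varepsilon_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clumped}]
The set $\cU := \cU_0 \cup \dots \cup \cU_{k-1}$ presents the $k$-clumped congruence.
Indeed, removing the end letters of a word creates no run, and a word with at most $k$ runs can be extended by one letter at each end while keeping at most $k$ runs.
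The formula follows from Lemmas~\ref{lem:translate} and~\ref{lem:graded}.

Each summand has coordinates in~$[-1,1]$, and there are $\sum_{m<k} 2\binom{n+1}{m+2} = O(n^{k+1})$ summands.
For $i = 1$, the formula depends only on~$w_2$ and on the ends of the first $k$ runs of $w_2 \cdots w_n$, so it takes at most $2n^k$ values.
\end{proof}

\subsection{Loday coordinates of Hopf families}

We first show that a Hopf family only sees a bounded number of runs, and a bounded part of each run.
Let $\widehat{\cL}$ be the set of words obtained from those of~$\cL$ by adding an arbitrary letter at each end.

\begin{lemma}
\label{lem:finite}
If the Hopf family~$\cL$ omits some word, there are integers $k$ and~$C$ such that
\begin{enumerate}[(i)]
\item every word of $\widehat{\cL}$ has at most $k$ runs,
\item deleting a letter from a run of length more than~$C$ does not affect membership in~$\widehat{\cL}$.
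\end{enumerate}
\end{lemma}

\begin{proof}
By G.~Higman's lemma~\cite{Hig52}, any set of words on a finite alphabet has finitely many minimal elements for the subsequence order.
Hence there is $K \ge 1$ such that a word lies in~$\cL$ if and only if all its subsequences of length at most~$K$ do.
A word with at least $2K$ runs contains all words of length at most~$K$ as subsequences, so it is not in~$\cL$.
This gives~(i) with $k := 2K+1$.

Take $C := K+2$.
Once the two end letters are discarded, a deletion as in~(ii) shortens one run and leaves it with at least $K$ letters.
This preserves the set of subsequences of length at most~$K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hopf}]
Let $\cU$ be the set of signed intervals whose word lies in~$\widehat{\cL}$.
It presents the congruence of~$\cL$.
The \defn{reduction} of a word is obtained by shortening to length~$C$ all runs that are longer.
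Let $\mathcal{T}$ be the finite set of reduced words with at most $k$ runs, including the empty word.
If $\tau \in \mathcal{T}$ has $c$ runs of length~$C$, the number of words of length at most~$m$ with reduction~$\tau$ is
\[
E_\tau(m) := \iv{m \ge |\tau|} \binom{m - |\tau| + c}{c}.
\]
A signed interval counted by~$N^\varepsilon_{s,t}$ has the form $x \, w_{a_s} \cdots w_{b_t} \, x'$, for two words with $|x| \le a_s - 1$ and $|x'| \le n - b_t$, where $x$ is nonempty if $s \ge 1$ and $x'$ is nonempty if $t \ge 1$.
By Lemma~\ref{lem:finite}, replacing $x$ and~$x'$ by their reductions does not affect membership in~$\widehat{\cL}$.
Theorem~\ref{thm:general} thus gives $\bs{p}(\sigma)_i = \Phi^+ - \Phi^-$ with
\begin{equation}
\label{eq:Hopf}
\Phi^\varepsilon := \sum_{s,t=0}^{k} \; \sum_{\tau, \tau' \in \mathcal{T}} (-1)^{s+t} \, \iv{\tau \, w_{a_s} \cdots w_{b_t} \, \tau' \in \widehat{\cL}} \; E_\tau(a_s - 1) \, E_{\tau'}(n - b_t),
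\end{equation}
where $\tau$ is nonempty if $s \ge 1$ and $\tau'$ is nonempty if $t \ge 1$.
The number of terms does not depend on~$n$.
By Lemma~\ref{lem:finite}\,(ii) again, each bracket depends only on~$\varepsilon$ and on the numbers $\min(a_{j-1} - a_j, C)$ and $\min(b_j - b_{j-1}, C)$ for $j \in [k]$.
Hence $\Phi^\varepsilon$ is piecewise polynomial with finitely many pieces.
\end{proof}

\section{Strong rectangulotopes}
\label{sec:strong}

We turn to Theorem~\ref{thm:strong}.
If $u \in \cU_1$ has sign~$+$ on~$I$ and then sign~$-$ on~$J$, then $\SP(u) = \PP_{I,J}$, and the opposite signs give~$-\PP_{I,J}$.
Therefore $\SR(n) = \SP(\cU_1)$.

\subsection{The strong poset}

The \defn{strong poset}~$\prec$ of a rectangulation~$R$ is generated by the relations $i \prec j$ in the following three situations:
\begin{enumerate}[(a)]
\item $i$ is adjacent to~$j$, and lies on its left or below it,
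\item $i$ is on the right side and $j$ on the left side of a vertical segment, and the top edge of~$i$ is lower than the bottom edge of~$j$,
\item $i$ is on the upper side and $j$ on the lower side of a horizontal segment, and the right edge of~$i$ is to the left of the left edge of~$j$.
\end{enumerate}
The congruence class corresponding to~$R$ is the set of linear extensions of~$\prec$, by~\cite{Rea12,ACFF25}; see~\cite[Sect.~4.1 \& 4.2]{CP25}.
By~(a), a node is larger than its descendants in~$T$ and smaller than its descendants in~$S$.

We use two symmetries, both of which exchange horizontal and vertical.
\begin{itemize}
\item The reflection in the SW--NE diagonal preserves $\prec$, $S$ and~$T$, reverses the labels, and exchanges $\rt$ with~$\tp$.
\item The reflection in the NW--SE diagonal preserves the labels, reverses~$\prec$, and exchanges $S$ with~$T$, $\rt$ with~$\bt$, and $\tp$ with~$\lf$.
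\end{itemize}
The next lemma records standard properties of the labeling.

\begin{lemma}
\label{lem:segments}
\begin{enumerate}[(i)]
\item Let $b$ be the lowest rectangle on the left side of a vertical segment. Then $b+1$ is the highest rectangle on its right side. Moreover, $\max T_i = b$ for all $i$ on the left side, and $\min S_j = b+1$ for all $j$ on the right side.
\item Let $c$ be the rightmost rectangle on the upper side of a horizontal segment. Then $c+1$ is the leftmost rectangle on its lower side. Moreover, $\max S_j = c$ for all $j$ on the upper side.
\item If $i$ touches the right (resp.~bottom) side of the square, then $\max T_i = n$ (resp.~$\max S_i = n$).
\end{enumerate}
\end{lemma}

\begin{proof}
Going down the left side of a vertical segment, each rectangle is the right child in~$T$ of the previous one.
The last one has no right child, since such a child would prolong the segment.
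This gives $\max T_i = b$.
In the same way, $\min S_j$ is the highest rectangle on the right side.
The left child in~$T$ of this rectangle is the highest rectangle on the left side, so its inorder predecessor is~$b$.
This proves~(i).
The rectangles along the right side of the square form the right branch of~$T$, which gives the first half of~(iii).
The rest follows by reflection in the NW--SE diagonal.
\end{proof}

\subsection{Loday coordinates of strong rectangulotopes}

By Lemma~\ref{lem:graded}, the $i$th coordinate involves only two runs of each profile on either side of~$i$.
We now locate these runs in the rectangulation.

\begin{lemma}
\label{lem:runs}
For any linear extension~$\sigma$ of~$\prec$ and any $i \in [n]$, we have
\[
i - a^+_1 + 1 = h^T_i,
\qquad
b^+_1 - i + 1 = v^T_i,
\qquad
a^+_1 - a^+_2 = |S_{\tp(i)}|,
\qquad
b^+_2 - b^+_1 = |S_{\rt(i)}|.
\]
\end{lemma}

\begin{proof}
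The set $T_i$ is an interval~$[a,b]$ whose elements other than~$i$ appear before~$i$ in~$\sigma$.
The nodes $a-1$ and~$b+1$, when they exist, are ancestors of~$i$ in~$T$ and appear after~$i$.
So $a^+_1 = a$ and $b^+_1 = b$, which gives the first two equalities.
The last two are exchanged by the reflection in the SW--NE diagonal, and we prove the fourth.

If $i$ touches the right side of the square, then $b = n$ and both sides vanish.
Otherwise, let $\gamma$ be the segment containing the right edge of~$i$, and let $j := \rt(i)$.
By Lemma~\ref{lem:segments}\,(i), the interval $S_j$ has the form $[b+1, c]$.
Since $i \prec j$, all its elements appear after~$i$ in~$\sigma$.
To conclude that $b^+_2 = c$, it remains to show that $c+1 \prec i$ whenever $c < n$.

Assume that $c<n$.
By Lemma~\ref{lem:segments}\,(ii) and~(iii), the bottom edge of~$j$ lies on a segment~$\gamma'$, and $c+1$ is the leftmost rectangle on the lower side of~$\gamma'$.
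Let $P$ be the bottom--left corner of~$j$.
It lies on~$\gamma$, and it is not higher than the bottom edge of~$i$ because $j$ is the lowest right neighbor of~$i$.
There are two cases.
\begin{itemize}
\item Suppose that $\gamma$ continues below~$P$.
Since segments do not cross, $P$ is the left end of~$\gamma'$.
In particular, $P$ is not a corner of~$i$, so it is strictly lower than the bottom edge of~$i$.
The rectangle~$c+1$ has its top--left corner at~$P$ and lies on the right side of~$\gamma$.
Hence $c+1 \prec i$ by~(b).
\item Suppose that $\gamma$ ends at~$P$.
Then $P$ is the bottom--right corner of the rectangle~$b$, which therefore lies on the upper side of~$\gamma'$.
Let $m$ be the leftmost rectangle on this side.
Both $m$ and $c+1$ have a corner at the left end of~$\gamma'$, so they are adjacent.
Applying~(a) there, then along~$\gamma'$, and then along~$\gamma$, we get $c+1 \prec m \preceq b \preceq i$.
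\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}\,(i)]
Let $\sigma$ be a linear extension of~$\prec$.
Fix a sign~$\varepsilon$, drop it from the notation, and write $h := \ell_0 = i - a_1 + 1$ and $v := r_0 = b_1 - i + 1$.
Then
\[
\ell_1 = \binom{i}{2} - \binom{a_1}{2} + a_2 - 1 = \frac{h(2i - h - 1)}{2} - (a_1 - a_2),
\]
and symmetrically $r_1 = v(2n - 2i - v + 1)/2 - (b_2 - b_1)$.
The terms in~$i$ cancel in
\[
\ell_0 r_1 + \ell_1 r_0 = hv \Big( n - \frac{h+v}{2} \Big) - h \, (b_2 - b_1) - v \, (a_1 - a_2).
\]
For $\varepsilon = +$, this equals $y^T_i$ by Lemma~\ref{lem:runs}.
Now reflect $R$ in the NW--SE diagonal and read $\sigma$ backwards.
This exchanges $(a^+_s, b^+_t)$ with $(a^-_s, b^-_t)$, and $y^T_i$ with~$y^S_i$.
So the same expression equals $y^S_i$ for $\varepsilon = -$.
We conclude by Lemma~\ref{lem:graded} with $m = 1$.
\end{proof}

\begin{remark}
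Let $\Delta_I := \operatorname{conv}\{\bs{e}_i \mid i \in I\}$, and add to $\SR(n)$ the polytopes $|I| \, \Delta_I$ and $-|I| \, \Delta_I$ for all intervals~$I$.
By Theorem~\ref{thm:PPR}, the normal fan is unchanged.
The intervals $I$ with $i \in I \subseteq [a_1, b_1]$ have total size $hv(h+v)/2$.
We thus obtain another strong rectangulotope, whose $i$th coordinate is the shorter expression
\[
n \, (h^T_i v^T_i - h^S_i v^S_i) - h^T_i |S_{\rt(i)}| - v^T_i |S_{\tp(i)}| + h^S_i |T_{\lf(i)}| + v^S_i |T_{\bt(i)}|.
\]
\end{remark}

\subsection{Submodular functions of strong rectangulotopes}

The right-hand sides of the facet inequalities are given in~\cite{CP25} as numbers of pairs of intervals.
It only remains to count these pairs.

\begin{proof}[Proof of Theorem~\ref{thm:strong}\,(ii)]
Let $Y := [n] \ssm X$, and call an interval \defn{pure} if it is contained in $X$ or in~$Y$.
The pair $I,J$ of~\eqref{eq:SR} contributes
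\[
(1 - \iv{I \subseteq Y})(1 - \iv{J \subseteq X}) + (1 - \iv{I \subseteq X})(1 - \iv{J \subseteq Y})
\]
to~$f(X)$.
This equals
\[
2 - \iv{I \text{ is pure}} - \iv{J \text{ is pure}} + \iv{I \text{ and } J \text{ are pure but } I \cup J \text{ is not}}.
\]
Summed over all pairs, the first term gives $2\binom{n+1}{3} = \varphi(n)$ and the last one gives $\sum_t m_t m_{t+1}$.
An interval~$K$ is a member of $n - |K|$ pairs.
The sum of $n - |K|$ over the subintervals~$K$ of an interval of size~$m$ is $n\binom{m+1}{2} - \binom{m+2}{3} = \varphi(m)$.
The two middle terms therefore give $-\sum_t \varphi(m_t)$.
All these inequalities define facets, as recalled in Section~\ref{sec:quotientopes}.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

To prove Theorems~\ref{thm:optimal} and~\ref{thm:exponential}, we show that contracted arcs force a coordinate to order many profiles lexicographically.
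Throughout, we fix an arbitrary quotientope for a congruence~$\equiv$, with submodular function~$f$ and shortest edge length~$\mu$.

\subsection{Edge lengths}

For a sign word $w = w_1 \cdots w_n$, let $X := \{j \mid w_j = -\}$ and
\[
g_i(w) := f(X \cup \{i\}) - f(X \ssm \{i\}).
\]
By~\eqref{eq:greedy}, this is the $i$th coordinate of a vertex.
For $i<j$ and $Y := X \ssm \{i,j\}$, let
\[
\lambda_{i,j}(w) := f(Y \cup \{i\}) + f(Y \cup \{j\}) - f(Y) - f(Y \cup \{i,j\}).
\]
This is the increase of~$g_i$ when $w_j$ changes from $-$ to~$+$.
It is also the increase of~$g_j$ when $w_i$ changes from $-$ to~$+$.
The following are the usual wall-crossing conditions.

\begin{lemma}
\label{lem:edge}
If the arc from $i$ to~$j$ with word $w_{i+1} \cdots w_{j-1}$ lies in~$\cA_\equiv$, then $\lambda_{i,j}(w) \ge \mu$.
Otherwise, $\lambda_{i,j}(w) = 0$.
\end{lemma}

\begin{proof}
Let $\sigma$ end with $j$, then~$i$, then the elements of~$Y$, and let $\sigma'$ be obtained by exchanging $i$ and~$j$.
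By~\eqref{eq:greedy}, we have $\bs{p}(\sigma) - \bs{p}(\sigma') = \lambda_{i,j}(w) (\bs{e}_i - \bs{e}_j)$.
Since $\bs{p}(\sigma)$ maximizes the direction~$\sigma^{-1}$, we get $\lambda_{i,j}(w) \ge 0$.
By Theorem~\ref{thm:walls}, the two vertices are distinct exactly when the arc lies in~$\cA_\equiv$.
In that case their normal cones share a wall, so they span an edge.
\end{proof}

The next lemma says that one block of letters can outweigh all the letters that follow it.

\begin{lemma}
\label{lem:reset}
Let $i < c \le d \le n$.
Let $w$ and~$w'$ coincide on~$[1, c-1]$, and assume that $w$ is constantly~$-$ and $w'$ is constantly~$+$ on~$[c,d]$.
Suppose that there is a word $z = z_c \cdots z_d$ such that no arc of~$\cA_\equiv$ with left endpoint~$i$ has a word beginning with $w_{i+1} \cdots w_{c-1} z$.
Then
\[
g_i(w') - g_i(w) \ge \lambda_{i,c}(w'')
\]
for some word~$w''$ that coincides with~$w$ on~$[1, c-1]$.
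\end{lemma}

\begin{proof}
We transform $w$ into~$w'$ one letter at a time, in three phases.
First, we change letters $-$ into~$+$ in~$[c,d]$ until this block reads~$z$.
Second, we replace the letters after position~$d$ by those of~$w'$.
Third, we change the remaining letters~$-$ of the block into~$+$.

By Lemma~\ref{lem:edge}, $g_i$ never decreases in the first and third phases.
It is constant in the second phase, by the assumption on~$z$.
One of the steps changes the letter at position~$c$, and increases $g_i$ by~$\lambda_{i,c}(w'')$, where $w''$ is the current word.
\end{proof}

\subsection{Clumped congruences}

Here $\equiv$ is the $k$-clumped congruence.
We first find long edges.

\begin{lemma}
\label{lem:long}
Let $i+1 < c \le n$.
If $w_1 = \dots = w_{i+1} = +$ and $w_{i+1} \cdots w_{c-1}$ has exactly $k$ runs, then $\lambda_{i,c}(w) \ge i\mu$.
\end{lemma}

\begin{proof}
We use induction on~$i$, the case $i=1$ being given by Lemma~\ref{lem:edge}.
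For $i>1$, let $G(x,y)$ be the value of~$g_c$ when the letters of~$w$ at positions $i-1$ and~$i$ are replaced by $x$ and~$y$.
Then
\begin{itemize}
\item $G(+,+) - G(-,+) = \lambda_{i-1,c}(w) \ge (i-1)\mu$ by induction,
\item $G(-,+) - G(-,-) \ge \mu$, since the word $w_{i+1} \cdots w_{c-1}$ has $k$ runs,
\item $G(-,-) - G(+,-) = 0$, since prefixing this word with the letter~$-$ gives $k+1$ runs.
\end{itemize}
Adding these, we obtain $\lambda_{i,c}(w) = G(+,+) - G(+,-) \ge i\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Divide the positions $i+1, \dots, i + (k+1)M$ into $M$ consecutive blocks of length~$k+1$.
Consider the words that are constant on each block, equal to~$+$ on the first block and outside the blocks, and have at most $k+1$ runs on the union of the blocks.
List them lexicographically, with $-$ before~$+$.

Two consecutive words $w, w'$ first differ on a block~$[c,d]$, and $v := w_{i+1} \cdots w_{c-1}$ begins with~$+$.
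One of the two words starts a new run at~$c$, so $v$ has at most $k$ runs.
Lemma~\ref{lem:reset} applies with $z$ alternating, since $z$ then has $k+1$ runs.
Together with Lemma~\ref{lem:edge}, it shows that $g_i$ is strictly increasing along the list.
By Lemma~\ref{lem:long}, the increase is at least~$i\mu$ when $v$ has exactly $k$ runs.

Conversely, let $v$ consist of $m \le M-1$ constant blocks, begin with~$+$, and have exactly $k$ runs.
The list contains words in which $v$ is followed by~$-$, and words in which it is followed by~$+$.
The last of the former and the first of the latter are consecutive, so $v$ arises as above.
There are $\sum_{m=1}^{M-1} \binom{m-1}{k-1} = \binom{M-1}{k}$ such words~$v$, and both claims follow.
\end{proof}

\subsection{A congruence with no Loday formula}

When the number of runs is unbounded, the same argument applies to exponentially many words.

\begin{proof}[Proof of Theorem~\ref{thm:exponential}]
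The given set of arcs is closed under subarcs, so it defines a congruence.
Let $M := \lfloor (n-1)/2 \rfloor$, and consider the blocks $\{2m, 2m+1\}$ for $m \in [M]$.
There are $2^{M-1}$ words that are constant on each block, and equal to~$+$ on the first block and outside the blocks.

Take two of them, $w$ lexicographically before~$w'$.
They first differ on a block $\{c, c+1\}$ with~$c \ge 4$.
Let $z$ consist of the two letters $-w_{c-1}$ and~$w_{c-1}$, in this order.
Then $w_2 \cdots w_{c-1} z$ ends with a forbidden factor, so Lemma~\ref{lem:reset} applies with $i = 1$.
On the other hand, $w_2 \cdots w_{c-1}$ is made of doubled letters and has no forbidden factor.
Lemma~\ref{lem:edge} therefore gives $g_1(w') - g_1(w) \ge \mu > 0$.
Thus $g_1$ takes at least $2^{M-1} = 2^{\lfloor (n-3)/2 \rfloor}$ distinct values.
\end{proof}

\end{document}
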